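\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ec}{\mathcal E}
\newcommand{\bl}{\boldsymbol\lambda}
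\newcommand{\an}{\mathfrak a_n}
\newcommand{\m}{\mathfrak m}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\title[Nodal intersections against general curves]{Limit laws for nodal intersections of arithmetic random waves without curvature or separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of zeros of an arithmetic random wave on a fixed smooth toral curve. Rossi and Wigman found its limit law for curves with nowhere vanishing curvature, in a generic Gaussian regime and, at well-separated energies, for static curves. We assume only that the curve is not a straight segment and that the multiplicity grows. In this generality we find the asymptotic variance and prove the Central Limit Theorem in the generic regime.

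Using the recent proof of Vojta's conjecture, we then show that the Central Limit Theorem holds if and only if an explicit sum over pairs of lattice points diverges, and that all other limit laws are quadratic in Gaussian variables. We compute these laws when the curvature is non-zero almost everywhere. They include a transition between the two known regimes, and Laplace terms coming from short chords of at most two lengths.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Nodal intersections for arithmetic random waves}

Let $\T=\R^2/\Z^2$, identify $\R^2$ with $\C$, and write $\e_v(x)=e^{2\pi i\langle v,x\rangle}$. For a sum of two squares $n$, let $\Lambda_n=\{\lambda\in\Z^2:|\lambda|^2=n\}$ and $N=N_n=|\Lambda_n|$. The \emph{arithmetic random wave} of energy $4\pi^2n$ is
$$T_n=\frac1{\sqrt N}\sum_{\lambda\in\Lambda_n}a_\lambda\e_\lambda,$$
where the $a_\lambda$ are standard complex Gaussian variables, independent apart from the relations $a_{-\lambda}=\overline{a_\lambda}$.

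Fix a curve $\Cc\subset\T$ with a $C^\infty$ arc-length parametrization $\gamma:[0,L]\to\T$, and write $\dot\gamma=e^{i\phi}$. The \emph{nodal intersections number} $\Zc_n=\#\{t:T_n(\gamma(t))=0\}$ has mean $\sqrt{2n}\,L$ \cite{RW}. We are interested in the law of
$$\widetilde\Zc_n=\frac{\Zc_n-\E[\Zc_n]}{\sqrt{\Var(\Zc_n)}}$$
as $N\to\infty$. Put $\theta_\lambda=\arg\lambda$, $\eta_n=N^{-1}\sum_\lambda\cos4\theta_\lambda$, $I=\int_0^Le^{2i\phi}dt$, and
\begin{equation}\label{beta}
\beta_n=\frac1N\sum_{\lambda}\Big(\int_0^L\cos2(\theta_\lambda-\phi)\,dt\Big)^2=\frac{1+\eta_n}2(\Re I)^2+\frac{1-\eta_n}2(\Im I)^2.
\end{equation}
This is the quantity denoted by $4B_\Cc(\mu_n)-L^2$ in \cite{RoW}.

Suppose that the curvature of $\Cc$ vanishes nowhere. Rudnick and Wigman \cite{RW} (see also \cite{RWY}) proved that $\Var(\Zc_n)=\beta_nn/N+O(n/N^{3/2})$. Rossi and Wigman \cite{RoW} proved two limit theorems. If $\beta_n$ is bounded away from zero, then $\widetilde\Zc_n$ is asymptotically Gaussian. If $\Cc$ is \emph{static}, that is, $I=0$, and the points of $\Lambda_n$ are $\gg n^{1/4+\delta}$ apart, then the variance has order $n/N^2$ and the limit laws are quadratic forms in two Gaussian variables. Static curves were studied further in \cite{CMMR}. For straight segments, upper bounds for the variance are due to Maffucci \cite{Ma}.

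The theorems of \cite{RoW} leave out three situations: curves whose curvature vanishes somewhere, energies that are not separated, and non-static curves with $\beta_n\to0$. The last is raised as an open question in \cite[\S1.4]{RoW}. We treat all three.

\subsection{Statement of main results}

\subsection*{Conventions}
Throughout, $\Cc$ is a fixed smooth curve that is \emph{not a straight segment}, and $n$ runs through an arbitrary sequence with $N\to\infty$. Implied constants may depend on $\Cc$. For a tuple $\bl$ of points of $\Lambda_n$, we write $v=v(\bl)$ for their sum.

\medskip

Set $x_\lambda(t)=\sqrt2\cos(\theta_\lambda-\phi(t))$. For $\lambda,\lambda'\in\Lambda_n$ and $\bl\in\Lambda_n^4$ define
\begin{align*}
M(\lambda,\lambda')&=\int_0^L(x_\lambda x_{\lambda'}-1)\,\e_{\lambda-\lambda'}(\gamma)\,dt,\\
K(\bl)&=\int_0^L\Big(3+\sum_{i<j}x_{\lambda_i}x_{\lambda_j}-x_{\lambda_1}x_{\lambda_2}x_{\lambda_3}x_{\lambda_4}\Big)\e_{v}(\gamma)\,dt,
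\end{align*}
and
$$V_2=V_2(n)=\sum_{\lambda,\lambda'}|M(\lambda,\lambda')|^2,\qquad V_4=V_4(n)=\frac1{12N^2}\sum_{\bl}|K(\bl)|^2.$$
The terms with $\lambda=\lambda'$ contribute $N\beta_n$ to $V_2$.

\begin{theorem}\label{th1}
\leavevmode
\begin{enumerate}
\item We have $V_4\gg1$ and
$$\Var(\Zc_n)=\frac n{N^2}\big(V_2+(1+o(1))V_4\big).$$
\item If $V_2/N^{4/5}\to\infty$, and in particular if $\beta_n$ is bounded away from zero, then $\widetilde\Zc_n$ converges in distribution to a standard Gaussian variable.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{th1} uses only classical tools. Our principal result locates the exact boundary of the Gaussian regime. It uses two theorems from recent preprints \cite{OA,Ra}, stated in \S\ref{Sarith}.

\begin{theorem}\label{th2}
\leavevmode
\begin{enumerate}
\item We have $V_4\asymp1$ and $V_2\ll N$.
\item The variables $\widetilde\Zc_n$ converge in distribution to a standard Gaussian variable if and only if $V_2\to\infty$.
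\item If $V_2$ is bounded, then every subsequential limit law of $\widetilde\Zc_n$ is the law of a sum $F_1+F_2$, where $F_j$ lies in the $j$th Wiener chaos of some Gaussian space and $F_2\ne0$.
\end{enumerate}
\end{theorem}

To write the non-Gaussian laws explicitly we pass to subsequences.

\begin{definition}[Regular sequences]
A \emph{chord} of $\Lambda_n$ is a non-zero difference of two of its points. The sequence $\{n\}$ is \emph{regular} if $\eta_n$ has a limit $\eta$, and each $v\in\Z^2\setminus\{0\}$ is a chord either for all large $n$ or for only finitely many $n$. We let $\Vc$ be the set of vectors of the first kind, taken up to sign.
\end{definition}

\begin{definition}[Finite type]
The curve has \emph{finite type} if its curvature does not vanish to infinite order at any point.
\end{definition}

Every sequence has a regular subsequence. The curves of \cite{RoW} have finite type, and so does every analytic curve other than a segment.

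Let $Z_0,Z_1,Z_2$ be standard Gaussian variables and let $E_v$, $v\in\Vc$, have the Laplace density $\frac12e^{-|x|}$, all independent. Define
\begin{gather*}
\Qc(\eta)=-\frac{\sqrt2}4\int_0^L\big(W^2-\E[W^2]\big)\,dt,\qquad
W=\sqrt{\tfrac{1+\eta}2}\,Z_1\cos2\phi+\sqrt{\tfrac{1-\eta}2}\,Z_2\sin2\phi,\\
\m(v)=\int_0^L\Big(1-\frac{2\langle v,\dot\gamma\rangle^2}{|v|^2}\Big)\e_v(\gamma)\,dt.
\end{gather*}

\begin{theorem}\label{th3}
Suppose that the curvature of $\Cc$ is non-zero almost everywhere and that $\{n\}$ is regular.
\begin{enumerate}
\item The vectors of $\Vc$ have at most two different lengths, and
$$V_4=2\beta_n+\Var(\Qc(\eta))+o(1).$$
\item If $V_2-4\sum_{v\in\Vc}|\m(v)|^2\to\sigma^2<\infty$, then
\begin{equation}\label{law}
\frac N{\sqrt n}\big(\Zc_n-\E[\Zc_n]\big)\ \xrightarrow{d}\ \sigma Z_0+\Qc(\eta)+\sqrt2\sum_{v\in\Vc}|\m(v)|\,E_v.
\end{equation}
\item If $\Cc$ has finite type, then $V_2=N\beta_n+4\sum_{v\in\Vc}|\m(v)|^2+o(1)$. Thus $\sigma^2=\lim N\beta_n$ in \eqref{law}.
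\end{enumerate}
\end{theorem}

Applying this to regular subsequences, we obtain the following from Theorems \ref{th1} and \ref{th2}.

\begin{corollary}\label{cor}
For a curve of finite type and any sequence with $N\to\infty$, we have $\Var(\Zc_n)\asymp(1+N\beta_n)\,n/N^2$. The Central Limit Theorem holds if and only if $N\beta_n\to\infty$. In particular, it never holds for a static curve of finite type.
\end{corollary}

The first and the last term of \eqref{law} do occur.

\begin{proposition}\label{examples}
\leavevmode
\begin{enumerate}
\item Let $I\neq0$ be real or purely imaginary. For every $c\in[0,\infty]$ there is a regular sequence with $\Vc=\emptyset$, $\beta_n\to0$ and $N\beta_n\to c$.
\item There is a regular sequence for which $\Vc$ contains vectors of lengths $2$ and $\sqrt8$.
\end{enumerate}
\end{proposition}

For a circle, $|\m(v)|=L|J_2(L|v|)|$ with $J_2$ the Bessel function. This is non-zero for all $v\ne0$ unless $L$ lies in a countable set.

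\subsection{Discussion}

For static curves, $\Qc(\eta)$ is a positive multiple of the variable $\mathcal I(\mu)$ of \cite[\S6.2]{RoW}. So the non-central limit law of \cite{RoW} is the case $I=0$, $\Vc=\emptyset$ of \eqref{law}. Corollary \ref{cor} and Proposition \ref{examples}(1) answer the question in \cite[\S1.4]{RoW}: both behaviours expected there occur, together with a continuum of intermediate ones.

The preprints \cite{OA,Ra} enter only through Proposition \ref{sums}(2),(3) and the proof of Theorem \ref{th3}(3). For curves of finite type we also prove that proposition without them. Hence Theorem \ref{th1} is independent of \cite{OA,Ra} for all curves, and so are Theorems \ref{th2} and \ref{th3}(1),(2) for curves of finite type.

Segments are excluded because the bound $V_4\gg1$ may fail for them. When the curvature vanishes on a set of positive measure, our proof describes the laws in Theorem \ref{th2}(3) through limits of eigenvalues, and we do not obtain a closed formula. We also do not determine exactly which sets $\Vc$ arise.

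\section{Outline of the paper}

\subsection{On the proof of the main results}

As in \cite{RoW}, we expand $\Zc_n$ into Wiener chaoses. The main task is to show that the chaoses of order at least six are negligible. Without curvature the Fourier transform of arc length need not decay, so the moment estimates of \cite{RW,RoW} are not available. We compare the higher chaoses directly with the fourth, in two steps.

First, the covariance function exceeds any fixed threshold only on a set of measure $O(N^{-A})$, for every $A$. This comes from large dissociated subsets of $\Lambda_n$, which we use as in Chang's lemma \cite{Ch}. Second, the variance of each chaos is essentially the integral of a fixed square times a polynomial in the covariances. For stationary processes this divisibility was found by Assaf, Buckley and Feldheim \cite{ABF}. We transfer it to curves, and observe that for the fourth chaos the polynomial is positive definite.

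The bound $V_4\ll1$ is a count of quadruples of lattice points whose sum is almost orthogonal to a given direction. We derive it from Vojta's inequality applied to many solutions at once, in the spirit of \cite{CHM}. That inequality was applied to lattice points on circles in \cite{Ra,B}.

\subsection{Chaos expansion}\label{Schaos}

Put $\alpha=2\pi^2n$, $f=T_n\circ\gamma$ and
$$g=f'/\sqrt\alpha=N^{-1/2}\sum_\lambda ix_\lambda a_\lambda\e_\lambda(\gamma).$$
For each $t$, the pair $(f(t),g(t))$ is standard Gaussian. Let $\Phi_q$ be the part of degree $2q$ in the formal Hermite expansion of $\delta_0(u)|u'|$. Then
\begin{equation}\label{chaos}
\Zc_n=\sum_{q\ge0}\Zc_n[2q],\qquad\Zc_n[2q]=\sqrt\alpha\int_0^L\Phi_q(f,g)\,dt,
\end{equation}
and likewise on every subinterval; see \cite[\S2.2]{RoW} and Appendix \ref{Alocal}. The orthonormal Hermite polynomials are bounded by $1$ at the origin, so $\E[\Phi_q(f,g)^2]\le1$. Moreover,
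$$\Phi_1=\frac{H_2(u')-H_2(u)}{2\pi},\qquad\Phi_2=\frac{3H_4(u)-6H_2(u)H_2(u')-H_4(u')}{24\pi}.$$
In terms of Wick products, this gives
\begin{align*}
X_n&:=\frac N{\sqrt n}\Zc_n[2]=\frac1{\sqrt2}\sum_{\lambda,\lambda'}M(\lambda,\lambda')\,\wick{a_\lambda\overline{a_{\lambda'}}},\\
Y_n&:=\frac N{\sqrt n}\Zc_n[4]=\frac{\sqrt2}{24N}\sum_{\bl}K(\bl)\,\wick{a_{\lambda_1}a_{\lambda_2}a_{\lambda_3}a_{\lambda_4}}.
\end{align*}
Therefore $\Var(X_n)=V_2$ and $\Var(Y_n)=V_4$.

Write $X_n=I_2(k_2)$ and $Y_n=I_4(k_4)$ as multiple integrals of symmetric tensors over the underlying real Hilbert space $H$. For $k\in H^{\otimes q}$, let $\|k\|_{(j)}$ be its norm as a bilinear form on $H^{\otimes j}\times H^{\otimes(q-j)}$. A sequence of symmetric tensors is \emph{diffuse} if it is bounded and $\|k\|_{(j)}\to0$ for $0<j<q$. Since $\|k\otimes_jk\|\le\|k\|_{(j)}\|k\|$, the theorems of Nualart--Peccati and Peccati--Tudor \cite[Theorems 5.2.7 and 6.2.3]{NP} give the following criterion.

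\begin{itemize}
\item[(G)] A vector of multiple integrals with diffuse kernels and a convergent covariance matrix converges in distribution to a Gaussian vector.
\end{itemize}

\subsection{Arithmetic preliminaries}\label{Sarith}

Let $p_1^{\ell_1}\cdots p_\omega^{\ell_\omega}$ be the part of $n$ composed of primes $\equiv1\bmod4$. Write $p_j=\pi_j\bar\pi_j$ and $u_j=\pi_j/\bar\pi_j$. For a suitable $z_0\in\Z[i]$,
\begin{equation}\label{param}
\Lambda_n=\Big\{i^kz_0\prod_j\pi_j^{b_j}\bar\pi_j^{\ell_j-b_j}:\ 0\le k<4,\ 0\le b_j\le\ell_j\Big\}.
\end{equation}
Thus $N=4\prod_j(\ell_j+1)=n^{o(1)}$. By Jarn\'ik's theorem \cite{Ja}, an arc of length $n^{1/6}$ contains at most two points of $\Lambda_n$.

For complex numbers $z_j$ of modulus $\sqrt n$ we have
$$(z_1+z_2)(z_1+z_3)(z_2+z_3)=z_1z_2z_3\big(|z_1+z_2+z_3|^2-n\big)/n,$$
and hence
\begin{equation}\label{cubic}
|z_1+z_2|\,|z_1+z_3|\,|z_2+z_3|\le4n\,|z_1+z_2+z_3+z_4|.
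\end{equation}
In particular, a quadruple with $v=0$ consists of two antipodal pairs.

We use two recent results. The first is Vojta's conjecture, which we need only for rational points, in the truncated form of \cite[Conjecture 2.3]{Vo}. The second, deduced from a special case of the first, was conjectured by Cilleruelo and Granville.

\begin{quoted}[\cite{OA}]\label{vojta}
Let $X$ be a smooth projective variety over a number field $k$, $D$ a simple normal crossings divisor, $A$ an ample divisor, and $\varepsilon>0$. For all $P\in X(k)$ outside a proper Zariski closed subset,
$$h_{K_X+D}(P)\le N^{(1)}(D,P)+\varepsilon h_A(P)+O(1).$$
Here $N^{(1)}(D,P)=[k:\Q]^{-1}\sum\log\mathrm N\mathfrak p$, summed over the primes at which $P$ reduces into $D$ in a fixed model.
\end{quoted}

\begin{quoted}[{Radomskii \cite[Corollary 1.2]{Ra}}]\label{CG}
For $0<\varepsilon<1$, an arc of length $R^{1-\varepsilon}$ of the circle $|z|=R$ contains $O_\varepsilon(1)$ lattice points.
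\end{quoted}

\subsection{Plan of the paper}

In \S\ref{Smain} we state three propositions and deduce the theorems from them. Elementary lattice point estimates are collected in \S\ref{Slattice}. Large values are treated in \S\ref{Slarge}, and the higher chaoses in \S\ref{Shigh}. Theorem \ref{vojta} is applied in \S\ref{Svojta}. The appendices justify \eqref{chaos} and prove Proposition \ref{examples}.

\section{Proofs of the main results}\label{Smain}

\subsection{Key propositions}

\begin{proposition}\label{high}
We have $\sum_{q\ge3}\Var(\Zc_n[2q])=o\big((1+V_4)\,n/N^2\big)$.
\end{proposition}

\begin{proposition}\label{large}
Let $\delta,A>0$. If $N$ is sufficiently large, then every $F=N^{-1}\sum_\lambda c_\lambda\e_\lambda$ with $|c_\lambda|\le1$ satisfies
$$\meas\{x\in\T:|F(x)|>\delta\}\le N^{-A},\qquad\meas\{t:|F(\gamma(t))|>\delta\}\le N^{-A}.$$
\end{proposition}

Define
$$J(v)=\sup_{\|a\|_{C^1}\le1}\Big|\int_0^La\,\e_v(\gamma)\,dt\Big|,\qquad\an=\max_\lambda\sum_{\lambda'}J(\lambda-\lambda').$$
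Then $|M(\lambda,\lambda')|\ll J(\lambda-\lambda')$, $|K(\bl)|\ll J(v)$ and $\an\ge L$.

\begin{proposition}\label{sums}
\leavevmode
\begin{enumerate}
\item Independently of Theorems \ref{vojta} and \ref{CG}, $\an\ll N^{2/5}$.
\item We have $\an\ll1$ and $\sum_{\bl\in\Lambda_n^4}J(v)\ll N^2$.
\item If the curvature is non-zero almost everywhere and $R_n\to\infty$, then
$$\sum_{\bl\in\Lambda_n^4,\ v\ne0}J(v)^2=o(N^2),\qquad\max_\lambda\sum_{\lambda':\,|\lambda-\lambda'|\ge R_n}J(\lambda-\lambda')\to0.$$
\end{enumerate}
\end{proposition}

\subsection{The second and fourth chaoses}

\begin{lemma}\label{norms}
We have $\|k_2\|_{(1)}+\|k_4\|_{(2)}\ll\an$ and $\|k_4\|_{(1)}=o(\an)$.
\end{lemma}

\begin{proof}
The bound for $k_2$ is Schur's test. Let $\Gamma_j$ be the norm of the operator $b\mapsto\sum b(\bl)\e_v(\gamma)$ from $\ell^2(\Lambda_n^j)$ to $L^2[0,L]$. Each $x_\lambda(t)$ is a sum of two products of a bounded function of $\lambda$ and a bounded function of $t$. Hence $\|k_4\|_{(j)}\ll\Gamma_j\Gamma_{4-j}/N$.

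Let $r(s,t)=\E[f(s)f(t)]$. Schur's test, applied to the Gram matrix and to the integral kernel $N^jr^j$ respectively, gives
$$\Gamma_1^2\le\an,\qquad\Gamma_j^2\le N^j\sup_s\int_0^L|r(s,t)|^jdt.$$
Also $\int r^2dt\le\Gamma_1^2/N$. Therefore $\Gamma_2^2\le\an N$. By Proposition \ref{large}, $\Gamma_3^2\le\delta\an N^2+1$ for every fixed $\delta>0$ and large $N$.
\end{proof}

Let $X_n^a$ and $Y_n^a$ be the parts of $X_n$ and $Y_n$ with $\lambda=\lambda'$ and with $v=0$. They are the conditional expectations of $X_n$ and $Y_n$ given the moduli $|a_\lambda|$. Put $\xi_\lambda=|a_\lambda|^2-1$ and
$$(W_0,W_1,W_2)=\frac1{\sqrt{2N}}\sum_\lambda(1,\cos2\theta_\lambda,\sin2\theta_\lambda)\,\xi_\lambda.$$
These are uncorrelated elements of the second chaos, with diffuse kernels and variances $1$, $(1+\eta_n)/2$, $(1-\eta_n)/2$. Define $\Qc_n$ as $\Qc(\eta)$ was defined, with $W$ replaced by $W^{(n)}=W_1\cos2\phi+W_2\sin2\phi$.

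\begin{lemma}\label{diag}
We have $\Var(Y_n^a)=2\beta_n+\Var(\Qc(\eta_n))+O(1/N)$ and $\inf_\eta\Var(\Qc(\eta))>0$. If $N\beta_n$ is bounded, then
$$\|Y_n^a-\Qc_n\|_{L^2}\to0,\qquad\Cov(X_n^a,W_j)\to0\quad(j=1,2),\qquad\max_\lambda|M(\lambda,\lambda)|\to0.$$
\end{lemma}

\begin{proof}
Put $c_\lambda=x_\lambda^2-1=\cos2(\theta_\lambda-\phi)$. Then
$$K(\lambda,-\lambda,\lambda',-\lambda')=-\int_0^L(2c_\lambda+2c_{\lambda'}+c_\lambda c_{\lambda'})\,dt.$$
Let $G$ be the Gram matrix of $\cos2\phi,\sin2\phi$ in $L^2[0,L]$, and let $\Sigma=\frac12\operatorname{diag}(1+\eta_n,1-\eta_n)$. Since $\sum_\lambda c_\lambda=0$, the mean square of the last display over $\lambda,\lambda'$ is $8\beta_n+\tr(G\Sigma G\Sigma)$. The three ways of pairing a quadruple overlap in $O(N)$ quadruples, and $\Var(\Qc(\eta_n))=\frac14\tr(G\Sigma G\Sigma)$. This gives the variance formula. As $\phi$ is not constant, $G$ is positive definite, which gives the lower bound.

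The terms with $\lambda'=\pm\lambda$ contribute $O(N^{-1/2})$ in $L^2$ after centring. Therefore
$$Y_n^a=\Qc_n-\sqrt2\,W_0\int_0^LW^{(n)}dt+O_{L^2}(N^{-1/2}).$$
The integral has variance $\beta_n$, so the middle term tends to zero in $L^2$ by hypercontractivity.

Next, $X_n^a=\sqrt N(W_1\Re I+W_2\Im I)$, so $\Cov(X_n^a,W_1)=\frac12\sqrt N(1+\eta_n)\Re I$. By \eqref{beta}, either $\Re I=0$ or $1+\eta_n=O(1/N)$. The argument for $W_2$ is the same.

Finally, $|M(\lambda,\lambda)|=|I|\,|\sin(2\theta_\lambda-\theta_*)|$ for a constant $\theta_*$. If $\lambda=\lambda_1\lambda_2/\lambda_3$, it follows that $|M(\lambda,\lambda)|\le\sum_j|M(\lambda_j,\lambda_j)|$. By \eqref{param}, every $\lambda$ has $k$ such representations with pairwise disjoint sets $\{\lambda_1,\lambda_2,\lambda_3\}$, where $k\to\infty$ with $N$. Indeed, if $\omega$ is large, use $(\lambda u_i^{\pm1},\lambda u_j^{\pm1},\lambda u_i^{\pm1}u_j^{\pm1})$ for disjoint pairs $\{i,j\}$. If some $\ell_j$ is large, use $(\lambda u_j^b,\lambda u_j^b,\lambda u_j^{2b})$ for odd $b$ of a suitable sign with $|b|\le\ell_j/4$. Hence $M(\lambda,\lambda)^2\ll N\beta_n/k$.
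\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Lemma \ref{diag} gives $V_4\ge\Var(Y_n^a)\gg1$. Part (1) now follows from Proposition \ref{high}, which also shows that
\begin{equation}\label{reduce}
\widetilde\Zc_n=\frac{X_n+Y_n}{\sqrt{V_2+V_4}}+o_{L^2}(1).
\end{equation}
Suppose that $V_2/\an^2\to\infty$. By Lemma \ref{norms}, both normalised kernels in \eqref{reduce} are diffuse. Criterion (G), applied along subsequences on which $V_2/(V_2+V_4)$ converges, gives the Central Limit Theorem. Part (2) thus follows from Proposition \ref{sums}(1). \qed

\subsection{Proof of Theorem \ref{th2}}

Proposition \ref{sums}(2) gives part (1). Together with the preceding argument, it also gives the Central Limit Theorem when $V_2\to\infty$.

Now let $V_2$ be bounded, and let $X_n+Y_n$ converge in distribution to $F$ along a subsequence. By \eqref{reduce}, it remains to show that $F$ is not Gaussian and has the law of some $F_1+F_2$. We pass to further subsequences freely.

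By Lemma \ref{diag} and (G), $X_n^a+Y_n^a$ converges in distribution to $cZ_0+\Qc(\eta)$ for some $c$ and $\eta$. By hypercontractivity, the moments of both sequences converge. Conditional expectation is a contraction in $L^p$, so for large $p$
$$\|F\|_{L^p}\ge\|cZ_0+\Qc(\eta)\|_{L^p}\ge\|\Qc(\eta)\|_{L^p}\gg p.$$
A Gaussian variable has $L^p$-norm $O(\sqrt p)$. So $F$ is not Gaussian.

Diagonalise $k_2=\sum s_jg_j\otimes g_j$ and $k_4=\sum t_jh_j\otimes h_j$, with orthonormal $g_j\in H$ and orthonormal symmetric $h_j\in H^{\otimes2}$. Order the eigenvalues by decreasing modulus, and assume that each converges. Let $\sum'$ run over the indices $j\le j_n$ whose eigenvalue has a non-zero limit, where $j_n\to\infty$ sufficiently slowly. For these indices, $\|h_j\|_{(1)}\le\|k_4\|_{(1)}/|t_j|\to0$.

The tensor $3\Sym(h\otimes h)$ is the sum of $h\otimes h$ and two of its permutations. For a symmetric unit tensor $h$, all three have $\|\cdot\|_{(1)}\le\|h\|_{(1)}$, and the last two have $\|\cdot\|_{(2)}\le\|h\|_{(1)}^2$. Consequently
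$$k_2'=k_2-{\sum}'s_jg_j\otimes g_j,\qquad k_4'=k_4-3{\sum}'t_j\Sym(h_j\otimes h_j)$$
are diffuse. The product formula gives $I_4(h\otimes h)=I_2(h)^2-2+O_{L^2}(\|h\|_{(1)})$, so
$$X_n+Y_n=I_2(k_2')+I_4(k_4')+{\sum}'s_j\big(I_1(g_j)^2-1\big)+3{\sum}'t_j\big(I_2(h_j)^2-2\big)+o_{L^2}(1).$$
By (G), the multiple integrals on the right converge jointly to a Gaussian family. The limiting eigenvalues are square summable, so the tails of the two sums are small in $L^2$. Hence $F$ has the required form. \qed

\subsection{Proof of Theorem \ref{th3}}

(1) If $v=\lambda-\lambda'$, then $|v|^2(4n-|v|^2)=4\det(\lambda,\lambda')^2$. Three distinct squared lengths $m_1,m_2,m_3$ in $\Vc$ would therefore give infinitely many integer points $(x,y)$, with $x=4n$, on the elliptic curve
$$y^2=m_1m_2m_3(x-m_1)(x-m_2)(x-m_3).$$
This contradicts Siegel's finiteness theorem \cite[Ch.~IX]{Si}. (Simultaneous Pell equations are used for a similar purpose in \cite{Cha}.) Proposition \ref{sums}(3) gives $\|Y_n-Y_n^a\|_{L^2}\to0$, and the formula for $V_4$ follows from Lemma \ref{diag}.

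(2) For large $n$, each $v\in\Vc$ is the difference of exactly two ordered pairs, $(\lambda,\lambda')$ and $(-\lambda',-\lambda)$. Since $\langle\lambda,v\rangle=|v|^2/2$, both $\lambda$ and $\lambda'$ are asymptotically orthogonal to $v$, and $M(\lambda,\lambda')\to\m(v)$. So the four pairs with difference $\pm v$ contribute
$$2\sqrt2\,\Re\big(\m(v)a_\lambda\overline{a_{\lambda'}}\big)+o_{L^2}(1)$$
to $X_n$. The variable $2\Re(a_\lambda\overline{a_{\lambda'}})$ is a difference of two independent standard exponential variables, so it has the Laplace law. By Jarn\'ik's theorem, the sets $\{\pm\lambda,\pm\lambda'\}$ belonging to different $v\in\Vc$ are disjoint.

Let $X_n'$ be the rest of $X_n$, so that $\Var(X_n')\to\sigma^2$. By regularity, the length of the shortest chord occurring in $X_n'$ tends to infinity. Proposition \ref{sums}(3), Lemma \ref{diag} and Schur's test show that the kernel of $X_n'$ is diffuse. Also $\Cov(X_n',W_j)=\Cov(X_n^a,W_j)\to0$.

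Apply (G) to $X_n'$, $W_1$, $W_2$ and the real and imaginary parts of the finitely many $a_\lambda,a_{\lambda'}$ above. They converge to independent Gaussian variables. Since $Y_n=\Qc_n+o_{L^2}(1)$, Proposition \ref{high} yields \eqref{law}.

(3) For a curve of finite type, van der Corput's lemma \cite[Ch.~VIII]{St} gives
\begin{equation}\label{decay}
J(v)\ll|v|^{-\varepsilon}\qquad\text{for some }\varepsilon>0.
\end{equation}
So the chords longer than $n^{1/4}$ contribute $o(1)$ to $V_2$. If $v=\lambda-\lambda'$ and $|v|\le n^{1/4}$, then $\lambda\overline{\lambda'}$ is a lattice point on the circle of radius $n$, at distance $|v|\sqrt n\le n^{3/4}$ from the point $n$. By Theorem \ref{CG}, such chords have only $O(1)$ different lengths. The chords of length $\ell$ contribute $O(N_{\ell^2}\ell^{-2\varepsilon})=O(\ell^{-\varepsilon})$. Hence the chords outside $\Vc$ contribute $o(1)$ in total. Those in $\Vc$ were evaluated above. \qed

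\section{Lattice points and oscillatory integrals}\label{Slattice}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{arcs}
For $\frac16\le b\le\frac12$, an arc of length $n^b$ contains $O(N^{3b-1/2})$ points of $\Lambda_n$.
\end{lemma}

\begin{proof}
Put $\theta=\frac32-3b$. Order the $p_j$ so that $\log(\ell_j+1)/(\ell_j\log p_j)$ decreases. Choose $k$ and $\tau\in[0,1]$ with
$$p_k^{\tau\ell_k}\prod_{j<k}p_j^{\ell_j}=\prod_jp_j^{\theta\ell_j},$$
and let $d=p_k^{\lfloor\tau\ell_k\rfloor}\prod_{j<k}p_j^{\ell_j}\le n^\theta$. We have $\lfloor\tau\ell_k\rfloor+1\ge\frac12(\ell_k+1)^\tau$. By \eqref{param}, $\Lambda_n$ is therefore covered by at most
$$4(\ell_k+1)^{1-\tau}\prod_{j>k}(\ell_j+1)\le4N^{1-\theta}$$
sets $\nu\Lambda_d$, where the inequality follows from the ordering. The arc subtends an angle $n^{-\theta/3}\le d^{-1/3}$. By Jarn\'ik's theorem it contains at most two points of each set.
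\end{proof}

\begin{lemma}\label{quad}
Let $R=n^{1/200}$. There are $O(N^2)$ quadruples with $|v|\le R$, and each non-zero value $v$ in this range is taken $O(N^{9/5})$ times. Consequently, for every $\varepsilon>0$,
\begin{equation}\label{quadsum}
\sum_{\bl\in\Lambda_n^4}(1+|v|)^{-\varepsilon}\ll_\varepsilon N^2.
\end{equation}
\end{lemma}

\begin{proof}
Three of the points determine the fourth up to $O(1)$ choices. By \eqref{cubic}, after a permutation, $w=\lambda_1+\lambda_2$ satisfies $|w|\ll n^{0.335}$.

There are $O(N)$ pairs $(\lambda_1,\lambda_2)$ with $|w|\le n^{1/6}$, and they give $O(N^2)$ quadruples. For a prescribed $v\ne0$ they give only $O(N)$, because a non-zero vector is the sum of at most two ordered pairs.

If $|w|>n^{1/6}$, the relation $|\lambda_3+w|=\sqrt n+O(R)$ gives
$$\langle\lambda_3,w/|w|\rangle=-|w|/2+O(R\sqrt n/|w|).$$
The right side is $o(\sqrt n)$, so $\lambda_3$ lies on two arcs of length $O(R\sqrt n/|w|)$. Apply Lemma \ref{arcs} to $\lambda_2$ and $\lambda_3$. The range $|w|\le n^{1/4}$ gives $O(N\cdot N^{0.25}\cdot N^{0.515})$ quadruples. The range $|w|>n^{1/4}$ gives $O(N\cdot N^{0.505}\cdot N^{0.265})$.

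Finally, \eqref{quadsum} follows because $N^4R^{-\varepsilon}\to0$.
\end{proof}

\begin{lemma}\label{osc}
For $|v|\le4\sqrt n$ we have $J(v)\ll\meas\{t:|\langle v,\dot\gamma(t)\rangle|\le n^{1/10}\}+n^{-1/20}$.
\end{lemma}

\begin{proof}
Divide $[0,L]$ into $O(n^{1/20})$ intervals of length at most $n^{-1/20}$. On each, replace $\langle v,\gamma\rangle$ by its Taylor polynomial $P$ of degree $20$. This changes the phase and its derivative by $O(n^{-1/2})$. The set where $|P'|>\frac12n^{1/10}$ is a union of $O(1)$ intervals on which $P'$ is monotone. Integration by parts shows that each contributes $O(n^{-1/10})$. On the remaining set we use the trivial bound.
\end{proof}

\subsection{Proof of Proposition \ref{sums}}

The following estimate is proved in \S\ref{Svojta}.

\begin{proposition}\label{energy}
Uniformly in $d$ and in complex numbers $c_1,\dots,c_4$ of modulus one, the number of $y\in\Lambda_d^4$ with
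\begin{equation}\label{sol}
|\Re(c_1y_1+\dots+c_4y_4)|\le d^{1/10}
\end{equation}
is $O(N_d^2)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{sums} assuming Proposition \ref{energy}]
A strip of width $2n^{1/10}$ meets the circle of radius $\sqrt n$ in at most two arcs of length $O(n^{3/10})$. It therefore contains $O(N^{2/5})$ points of $\Lambda_n$ by Lemma \ref{arcs}, and $O(1)$ points by Theorem \ref{CG}. Sum Lemma \ref{osc} over $\lambda'$, and exchange the sum with the integral over $t$. This gives both bounds for $\an$. Summing over quadruples and using Proposition \ref{energy} completes the proof of (2).

Under the hypothesis of (3), all but an arbitrarily small part of $[0,L]$ is covered by finitely many compact intervals on which $\phi'\ne0$. Hence $J(v)\to0$ as $|v|\to\infty$, and the image of Lebesgue measure under $\dot\gamma$ is absolutely continuous. For fixed $R$, Lemma \ref{quad} and (2) give
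$$\sum_{\bl:\,v\ne0}J(v)^2\ll R^2N^{9/5}+N^2\sup_{|v|>R}J(v),$$
which proves the first claim.

For the second claim, the $O(1)$ points $\lambda'$ with $R_n\le|\lambda-\lambda'|\le n^{1/6}$ contribute $o(1)$. For the more distant points, the inequality $|\langle\lambda-\lambda',\dot\gamma\rangle|\le n^{1/10}$ confines $\dot\gamma$ to a set of directions of total measure $O(Nn^{-1/15})$. So it confines $t$ to a set of measure $o(1)$. For each $t$ it has $O(1)$ solutions $\lambda'$, and Lemma \ref{osc} applies.

For curves of finite type, (2) and (3) also follow directly from \eqref{decay}, Lemma \ref{quad} and Jarn\'ik's theorem, since $Nn^{-\varepsilon/6}\to0$.
\end{proof}

\section{Proof of Proposition \ref{large}}\label{Slarge}

\subsection{Dissociated sets}

A finite set is \emph{dissociated} if it satisfies no non-trivial linear relation with coefficients in $\{0,\pm1\}$.

\begin{lemma}\label{diss}
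Let $B\ge1$. For large $N$ there is a random dissociated set $D\subset\Lambda_n$, of deterministic size $|D|\ge B\log N$, such that $\Pb(\lambda\in D)\ge|D|/(4N)$ for every $\lambda\in\Lambda_n$.
\end{lemma}

\begin{proof}
Choose $\lambda\in\Lambda_n$ uniformly, and put $\Omega=\sum\ell_j$. If $\Omega\ge B\log N$, let $D$ consist of the $\Omega$ points of $\Lambda_n$ of the form $\lambda u_j^b$ with $b\ne0$. Every point of $\Lambda_n$ is equally likely to lie in $D$. In a non-trivial relation among the $u_j^b$, a term with maximal $|b|$ would be the only term of least valuation at $\pi_j$ or at $\bar\pi_j$. So $D$ is dissociated.

Otherwise, the inequality $\log(N/4)\le\sum\sqrt{\ell_j}\le\sqrt{\omega\Omega}$ gives $\omega\ge(\log N)/(2B)$. Order the $p_j$ increasingly and put $k=\lceil4B^2\rceil$. There are at most $5^k$ sums $\sum_{i\le k}\epsilon_iu_i^{\pm1}$ with $\epsilon_i\in\{0,\pm1\}$ not all zero. Each is non-zero by the valuation argument, and has a numerator of norm at most $k^2p_1\cdots p_k$. Hence all but $O_k(1)$ indices $j>k$ are \emph{good}, meaning that all these sums are units at $\pi_j$ and $\bar\pi_j$.

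Given $\lambda$, choose the signs $s_j=\pm1$ independently and uniformly subject to $\lambda u_j^{s_j}\in\Lambda_n$. Let
$$D=\{\lambda u_i^{s_i}u_j^{s_j}:\ i\le k,\ j\text{ good}\}.$$
A non-trivial relation in $D$ takes the form $\sum_jy_ju_j^{s_j}=0$, where each $y_j$ that occurs is one of the above sums. At the denominator of $u_j^{s_j}$, only the $j$th term has negative valuation. So $D$ is dissociated. Its size is $k(\omega-O_k(1))\ge B\log N$. Finally, each $\lambda u_i^{s_i}u_j^{s_j}$ takes any given value in $\Lambda_n$ with probability at least $1/(4N)$.
\end{proof}

\begin{lemma}\label{torus}
Fix $A>0$. Uniformly over functions $0\le w\le N^A$ on $\T$ with $\int w\le1$,
$$\frac1N\sum_\lambda\Big|\int_\T w\,\e_\lambda\Big|\to0.$$
\end{lemma}

\begin{proof}
Let $u>0$ and take $D$ from Lemma \ref{diss} with $B>2A/u^2$. Choose $|c_\lambda|=1$ so that $S=\sum_{\lambda\in D}\Re(c_\lambda\e_\lambda)$ satisfies $\int wS=\sum_{\lambda\in D}|\int w\e_\lambda|$. By convexity and dissociativity,
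$$\int_\T e^{uS}\le\int_\T\prod_{\lambda\in D}\big(\cosh u+\Re(c_\lambda\e_\lambda)\sinh u\big)=(\cosh u)^{|D|}\le e^{u^2|D|/2}.$$
Thus $\meas\{S>u|D|\}\le N^{-u^2B/2}$, and $|D|^{-1}\int wS\le u+o(1)$. Averaging over $D$ bounds the quantity in the lemma by $4u+o(1)$.
\end{proof}

\subsection{Proof of Proposition \ref{large}}

Suppose that one of the two bounds fails along a sequence. After multiplying $F$ by a power of $i$, we have $\Re F>\delta/2$ on a set $E$ of measure at least $N^{-A}/4$. If $E\subset\T$, this contradicts Lemma \ref{torus} with $w=1_E/\meas(E)$.

So let $E\subset[0,L]$. Let $\tau$ be the uniform probability measure on $E$, and put $\hat\tau(\lambda)=\int\e_\lambda(\gamma)\,d\tau$. The mean of $|\hat\tau|$ over $\Lambda_n$ is at least $\delta/2$. We reach a contradiction by adding two rotated and dilated copies of the curve, which together spread over the torus.

Along a subsequence we can factor $n=dm$ so that $N_m\to\infty$, $N_d\ge\sqrt N$, and the product $\mu\nu$ of independent uniform points $\mu\in\Lambda_d$, $\nu\in\Lambda_m$ is uniform on $\Lambda_n$ up to $o(1)$ in total variation. Indeed, if the largest exponent $\ell_j$ tends to infinity, take $m=p_j^{\lfloor\sqrt{\ell_j}\rfloor}$. If the exponents are bounded, let $m$ be the product of $\lfloor\sqrt\omega\rfloor$ of the factors $p_j^{\ell_j}$. By the Cauchy--Schwarz inequality,
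\begin{equation}\label{CS}
\frac{\delta^2}4-o(1)\le\E_{\nu,\nu'}\E_\mu|\hat\tau(\mu\nu)\hat\tau(\mu\nu')|=\E_{\nu,\nu'}\E_\mu\Big|\iint\e_\mu(\Theta)\,d\tau\,d\tau\Big|,
\end{equation}
where $\Theta(s,t)=\bar\nu\gamma(s)+\bar\nu'\gamma(t)\in\T$. The absolute Jacobian of $\Theta$ is $mS$, with
$$S=|\sin(\phi(s)-\phi(t)-\theta_\nu+\theta_{\nu'})|.$$
Put $h=m^{-1/6}$. For each $(s,t)$, Lemma \ref{arcs} shows that $S<h$ for only a proportion $O(N_m^{-1/2})$ of the pairs $(\nu,\nu')$. So this region contributes $o(1)$ to \eqref{CS}.

We claim that $\Theta$ maps Lebesgue measure on $\{S\ge h\}$ to a measure of bounded density on $\T$. Divide $[0,L]^2$ into $O(h^{-2})$ squares of side at most $ch$, with $c$ a small constant. Consider a square containing a point at which $S=S_0\ge h$, and let $D_0$ be the differential of $\Theta$ there. On this square, $D_0^{-1}D\Theta=\mathrm{Id}+O(c)$. Hence the lift of $\Theta$ to $\R^2$ is injective on the square, with Jacobian $\asymp mS_0$. Its image lies in a rhombus of area $O(h^2mS_0)$ and inradius $\gg hS_0\sqrt m\ge m^{1/6}$. Such a rhombus contains $O(h^2mS_0)$ points of any translate of $\Z^2$. Each square therefore contributes $O(h^2)$ to the density, which proves the claim.

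The image of $\tau\otimes\tau$ restricted to $\{S\ge h\}$ thus has mass at most $1$ and density $O(N^{2A})=O(N_d^{4A})$. By Lemma \ref{torus} for $\Lambda_d$, the right side of \eqref{CS} tends to zero. This is a contradiction. \qed

\section{Proof of Proposition \ref{high}}\label{Shigh}

In this section $C$ denotes constants depending only on $\Cc$.

\subsection{The two-point function}

Define the real functions
$$r_{ab}(s,t)=\frac1N\sum_\lambda(ix_\lambda(s))^a(-ix_\lambda(t))^b\,\e_\lambda(\gamma(s)-\gamma(t)).$$
Put $r=r_{00}$, $p=r_{10}$, $\kappa=r+r_{20}$ and $\rho^2=r^2+p^2+\kappa^2$. For fixed $t$, each $r_{ab}$ is a combination, with bounded coefficients, of $O(1)$ functions $F(\gamma(s))$ as in Proposition \ref{large}. So for all fixed $\delta,A>0$,
\begin{equation}\label{sing}
\meas\Big\{(s,t):\max_{a+b\le2}|r_{ab}|>\delta\Big\}\ll N^{-A}.
\end{equation}

The cross-covariance matrix of $(f(s),g(s))$ and $(f(t),g(t))$ is $(r_{ab})_{a,b\le1}$. The two-point correlation function of the zeros is $2n\Kc$, where \cite[Lemma 3.2]{RW}
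$$\Kc(r,r_{10},r_{01},r_{11})=\frac{\Delta}{(1-r^2)^{3/2}}\,G\Big(\frac{r_{11}(1-r^2)+rr_{10}r_{01}}\Delta\Big),$$
with $\Delta=\sqrt{(1-r^2-r_{10}^2)(1-r^2-r_{01}^2)}$ and $G(x)=\sqrt{1-x^2}+x\arcsin x$. The function $\Kc$ is analytic near the origin. Let $\Kc_q$ be its homogeneous part of degree $2q$; its coefficients have total size at most $C^q$. The covariance of two copies of $\Phi_q$ is homogeneous of degree $2q$ in the cross-covariances, and near the origin these covariances sum to $\Kc/\pi^2$. Hence
\begin{equation}\label{varq}
\Var(\Zc_n[2q])=2n\iint\Kc_q(r,r_{10},r_{01},r_{11})\,ds\,dt.
\end{equation}

The next identity is a generating function form of the divisibility property in \cite{ABF}.

\begin{lemma}\label{ident}
Let $U(r)=\arcsin(r)/\sqrt{1-r^2}$. As functions of three variables near the origin,
$$\Kc(r,p,-p,r-\kappa)=1+(r-\kappa)U(r)-p^2U'(r)+\kappa^2\Psi(r,p,\kappa),$$
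where $\Psi=\sum_{j\ge0}\Psi_j$ is analytic, $\Psi_j$ is homogeneous of degree $2j$, and $\Psi_1$ is positive definite.
\end{lemma}

\begin{proof}
Here $\Delta=1-r^2-p^2$, and the argument of $G$ is $r-b\kappa$ with $b=(1-r^2)/\Delta$. We have $G'=\arcsin$ and $U'(r)=G(r)(1-r^2)^{-3/2}$. Taylor's formula for $G$ at $r$ gives the identity, with
$$\Psi=\frac{\sqrt{1-r^2}}{1-r^2-p^2}\int_0^1\frac{(1-u)\,du}{\sqrt{1-(r-ub\kappa)^2}}.$$
Expanding, we find
$$\Psi_1=\tfrac12r^2+\tfrac12p^2-\tfrac16r\kappa+\tfrac1{24}\kappa^2=\tfrac12\big(r-\tfrac\kappa6\big)^2+\tfrac12p^2+\tfrac1{36}\kappa^2.\qedhere$$
\end{proof}

For a stationary process one has $r_{01}=-p$ and $r_{11}=r-\kappa$. On a curve these relations fail, but we may still use them under the integral sign. The error is measured by
$$\Ec_q=N^{-2q}\sum_{\bl\in\Lambda_n^{2q}}(1+|v|^2)^{-1/2}.$$

\begin{lemma}\label{freeze}
For $q\ge2$,
$$\frac{\Var(\Zc_n[2q])}{2n}=\iint\kappa^2\Psi_{q-1}(r,p,\kappa)\,ds\,dt+O\big(C^q(\Ec_q+n^{-1/2})\big).$$
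\end{lemma}

\begin{proof}
For a smooth real $\pi$-periodic function $a$, put $\mathcal J_a(v)=\int a(\phi)\e_v(\gamma)\,dt$. If $v\ne0$ has argument $\theta$, then
$$a(\phi)-a(\theta+\pi/2)=\cos(\phi-\theta)\,\tilde a(\phi),\qquad\|\tilde a\|_{C^1}\ll\|a\|_{C^2}.$$
The derivative of $\langle v,\gamma\rangle$ is $|v|\cos(\phi-\theta)$. Integration by parts therefore gives
$$\mathcal J_a(v)=a(\theta+\pi/2)\mathcal J_1(v)+O(\|a\|_{C^2}/|v|).$$
It follows that, for all $v\in\Z^2$,
\begin{equation}\label{swap}
\mathcal J_a(v)\overline{\mathcal J_b(v)}=\mathcal J_{ab}(v)\overline{\mathcal J_1(v)}+O\Big(\frac{\|a\|_{C^2}\|b\|_{C^2}}{1+|v|}\Big).
\end{equation}

Each monomial of $\Kc_q$ has even degree in $(r_{10},r_{11})$ and even degree in $(r_{01},r_{11})$. Its integral is thus $N^{-2q}\sum_{\bl}\mathcal J_a(v)\overline{\mathcal J_b(v)}$, where $a$ and $b$ are products of an even number of factors $ix_{\lambda_j}$. These are real $\pi$-periodic functions of $\phi$ with $C^2$-norm at most $C^q$. By \eqref{swap}, we may replace every $x_\lambda(t)$ by $x_\lambda(s)$ in \eqref{varq}, changing the integral by $O(C^q\Ec_q)$. This replaces $r_{01}$ by $-p$ and $r_{11}$ by $r-\kappa$.

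Now apply Lemma \ref{ident}. We have $\partial_sr=\sqrt\alpha\,p$ and $\partial_sp=\sqrt\alpha(\kappa-r)+O(1)$. The part of degree $2q$ of $(r-\kappa)U-p^2U'$ is a bounded multiple of
$$(r-\kappa)r^{2q-1}-(2q-1)p^2r^{2q-2}=-\alpha^{-1/2}\partial_s(pr^{2q-1})+O(n^{-1/2}).$$
Its integral is $O(n^{-1/2})$.
\end{proof}

\subsection{Orders up to $\log N$}

By \eqref{quadsum}, $\Ec_2\ll N^{-2}$. Since $\Psi_1\gg\rho^2$, Lemma \ref{freeze} with $q=2$ gives
\begin{equation}\label{coercive}
\iint\kappa^2\rho^2\,ds\,dt\ll\frac{1+V_4}{N^2}.
\end{equation}

The numbers $(1+|v|^2)^{-1/2}$ are the Fourier coefficients of a periodised Bessel kernel $w\ge0$. Its singularity is $O(|x|^{-1})$, so $w\in L^{3/2}(\T)$. With $F=N^{-1}\sum\e_\lambda$, H\"older's inequality and Proposition \ref{large} give, for fixed $\delta,A>0$ and all $q\ge2$,
$$\Ec_q=\int_\T F^{2q}w\le\delta^{2q-4}\Ec_2+O(N^{-A}).$$
Also $|\Psi_{q-1}|\le C^q\rho^{2q-2}$. Split the integral in Lemma \ref{freeze} according to whether $\rho\le\delta$, and use \eqref{sing} and \eqref{coercive}. Since $n^{-1/2}=o(N^{-A})$, for large $N$ we obtain
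$$\frac{\Var(\Zc_n[2q])}n\le C^q\Big(\delta^{2q-4}\,\frac{1+V_4}{N^2}+N^{-A}\Big).$$
Take $\delta$ small and $A$ large. The sum over $3\le q\le\log N$ is then $O(\delta^2(1+V_4)N^{-2})+O(N^{-3})$. As $\delta$ is arbitrary, these orders satisfy the required bound.

\subsection{Orders beyond $\log N$}

We use singular squares as in \cite{RW}. Divide $[0,L]$ into equal intervals $I_j$ of length about $c/\sqrt n$, with $c$ a small constant. Call $I_j\times I_k$ \emph{singular} if some $|r_{ab}|$ with $a,b\le1$ exceeds $1/10$ at one of its points. The gradients of the $r_{ab}$ are $O(\sqrt n)$, so $|r_{ab}|>1/20$ on the whole square. By \eqref{sing}, there are $O(nN^{-3})$ singular squares.

Let $R_j$ be the projection of the number of zeros in $I_j$ onto the chaoses of order $2q$ with $q>\log N$. By Lemma \ref{local}, $\E[R_jR_k]=O(1)$. So the singular squares contribute $O(nN^{-3})$ to $\E[(\sum R_j)^2]$.

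On the other squares the cross-covariance matrix has operator norm at most $1/5$. There the covariance of the two copies of $\Phi_q$ is at most $25^{-q}$ in absolute value. These squares contribute $O(n\,25^{-\log N})=O(nN^{-3})$. This completes the proof of Proposition \ref{high}. \qed

\section{Proof of Proposition \ref{energy}}\label{Svojta}

\subsection{Preliminaries}

Call a point $y\in\Lambda_d^4$ satisfying \eqref{sol} a \emph{solution}. A \emph{box} is a subset $\nu_1\Lambda_{d'}\times\dots\times\nu_4\Lambda_{d'}$ of $\Lambda_d^4$, with $d'\mid d$. Dividing by the $\nu_j$ turns the solutions in a box into solutions for $d'$, with new coefficients $c_j$. In particular, we may assume that all prime factors of $d$ are $\equiv1\bmod4$.

A solution is \emph{degenerate} if some non-empty subsum of the numbers $z_j=c_jy_j$, each possibly conjugated, has modulus at most $d^{1/5}$.

\begin{lemma}\label{degen}
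There are $O(N_d^2)$ degenerate solutions.
\end{lemma}

\begin{proof}
We may assume $d>1$, so that the subsum has at least two terms. By Theorem \ref{CG}, three coordinates of a solution determine the fourth up to $O(1)$ choices. If the subsum has two or three terms, one of them is confined by the others to an arc of length $O(d^{1/5})$. If it has four terms, \eqref{cubic} shows that one of them is confined by another to an arc of length $O(d^{2/5})$. In each case Theorem \ref{CG} leaves two free coordinates.
\end{proof}

Let $h$ be the absolute logarithmic height. For a tuple $y$ of non-zero elements of $\Q(i)$, put $h(y)=\sum h(y_j)$ and $\rad(y)=\frac12\sum\log\mathrm N\mathfrak p$, summed over the primes at which some $y_j$ is not a unit. Thus $\rad\le2h$. Let $\rad'$ be the same sum without the primes dividing $d$.

\begin{lemma}\label{forms}
Let $Y\subset\mathbb G_m^k$ be a closed, geometrically irreducible variety over $\Q(i)$. Let $\omega_0\ne0,\omega_1,\dots,\omega_s$ be top-degree forms on $Y$, each a wedge product of forms $d\log y_j$. For every $\varepsilon>0$, all $y\in Y(\Q(i))$ outside a proper closed subset satisfy
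$$h\big((\omega_0:\dots:\omega_s)(y)\big)\le\rad(y)+\varepsilon h(y)+O(1).$$
\end{lemma}

\begin{proof}
Take a resolution $X$ of the closure of $Y$ in $(\Pb^1)^k$ such that the reduced preimage $D$ of the boundary has simple normal crossings. The $\omega_j$ are global sections of $K_X+D$, so the left side is at most $h_{K_X+D}+O(1)$ away from their common zeros. The support of $D$ consists of the zeros and poles of the $y_j$, so $N^{(1)}(D,y)\le\rad(y)+O(1)$. Finally, $h_A\ll h(y)+1$ on a dense open set. Apply Theorem \ref{vojta}.
\end{proof}

\subsection{Solutions on a subvariety}

The next lemma says that, apart from a subvariety of lower dimension, the non-degenerate solutions on a variety lie in one small ball for the height distance. Quotients of points are taken coordinatewise.

\begin{lemma}\label{cluster}
For every $\Delta$ there is $\Delta'$ with the following property. Let $d$ and the $c_j$ be arbitrary, and let $\Wc\subset(\C^\times)^4$ be an irreducible variety of positive dimension and degree at most $\Delta$. Then there are a point $y^*\in\Lambda_d^4$ and a polynomial of degree at most $\Delta'$, not identically zero on $\Wc$, which vanishes at every non-degenerate solution $y\in\Wc$ with
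\begin{equation}\label{far}
h(y/y^*)>\tfrac1{200}\log d.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: generic solutions.} Suppose that there is a counterexample for each $\Delta'=1,2,\dots$. Necessarily $d\to\infty$. Take the ultraproduct of these counterexamples along a non-principal ultrafilter. We obtain an irreducible variety $\Wc$ of some dimension $m\ge1$ over the ultrapower of $\C$ \cite[Appendix A]{BGT}. For every $y^*$, the non-degenerate solutions on $\Wc$ satisfying \eqref{far} are Zariski dense in $\Wc$.

Let $\mathbb K$ be the field of elements represented by sequences in $\Q(i)$ of height $O(\log d)$. On $\mathbb K$, let $\bar h$, $\overline\rad{}'$ and $\ord$ be the ultralimits of $h$, $\rad'$ and $\log^+|\cdot|$, each divided by $\log d$. Choose Gaussian integers $w_j$ with $|w_j-dc_j|\le1$.

Since $\Wc$ has a dense set of $\mathbb K$-points, it is defined over a finitely generated field $k_0\subset\mathbb K$. We may assume that $k_0$ contains $i$, $d$, the $w_j$ and the $\bar w_j$. By countable saturation of the ultraproduct, we can successively choose non-degenerate solutions $y^{(1)},y^{(2)},\dots$ that are independent generic points of $\Wc$ over $k_0$, with
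\begin{equation}\label{apart}
\bar h(y^{(2l)}/y^{(2l-1)})\ge\tfrac1{200}\qquad(l\ge1).
\end{equation}
After reordering, $y_1,\dots,y_m$ are algebraically independent on $\Wc$. Let $D_j=y_j\partial/\partial y_j$, $j\le m$, be the corresponding derivations of $k_0(\Wc)$. Their field of constants is $k_0$.

\smallskip
\emph{Step 2: logarithmic derivatives.} We claim that there is a constant $C_0$ such that, for $\psi\in k_0(\Wc)^\times$, $D=D_j$ and all $r\ge1$,
\begin{equation}\label{LD}
\sum_{l\le r}\bar h\Big(\frac{D\psi}\psi(y^{(l)})\Big)\le C_0+\sum_{l\le r}\overline\rad{}'\big(\psi(y^{(l)})\big).
\end{equation}
Let $b$ be a tuple of non-zero generators of $k_0$, beginning with a transcendence basis $b_1,\dots,b_t$. Let $Y$ be the locus over $\Q(i)$ of the point
$$P=\big(b,(y^{(l)},\psi(y^{(l)}))_{l\le r}\big).$$
The representatives of $P$ avoid any given proper closed subset of $Y$ defined over $\Q(i)$, for a set of indices in the ultrafilter. In particular $Y$ has a dense set of rational points, so it is geometrically irreducible.

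Let $\omega_0$ be the wedge product of the $d\log b_a$, $a\le t$, and the $d\log y_a^{(l)}$, $a\le m$, $l\le r$. For $S\subset\{1,\dots,r\}$, replace $d\log y_j^{(l)}$ by $d\log\psi(y^{(l)})$ for each $l\in S$. This multiplies $\omega_0$ by $\prod_{l\in S}(D\psi/\psi)(y^{(l)})$. The projective height of these $2^r$ products is the sum of the heights of the $r$ factors.

Apply Lemma \ref{forms}, divide by $\log d$, take the ultralimit, and let $\varepsilon\to0$. All the $y^{(l)}$ are units away from $d$. So they and $b$ together contribute at most $C_0=1+2\bar h(b)$ to the normalised radical. This proves \eqref{LD}.

\smallskip
\emph{Step 3: $\Wc$ is invariant under a one-parameter subgroup.} Let $\Fc$ be the set of $\psi\in k_0(\Wc)$ with
$$\frac1r\sum_{l\le r}\bar h(\psi(y^{(l)}))\to0\qquad(r\to\infty).$$
It is a field. By \eqref{LD}, it is closed under the $D_j$ and contains $D_jy^{\mathbf b}/y^{\mathbf b}$ for every monomial $y^{\mathbf b}$. Hence it contains $D^{\mathbf k}y^{\mathbf b}/y^{\mathbf b}$ for every multi-index $\mathbf k$.

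Let $\sum_{\mathbf b\in B}\kappa_{\mathbf b}y^{\mathbf b}=0$ be a relation on $\Wc$ over $k_0$, with minimal support $B$. By the Wronskian criterion, the matrix $(D^{\mathbf k}y^{\mathbf b}/y^{\mathbf b})_{\mathbf k,\mathbf b}$ has rank $|B|-1$. Its entries lie in $\Fc$, and its kernel is spanned by $(\kappa_{\mathbf b}y^{\mathbf b})_{\mathbf b}$. Therefore a non-zero constant multiple of $y^{\mathbf b-\mathbf b'}$ lies in $\Fc$ whenever $\mathbf b,\mathbf b'\in B$.

Suppose that these differences, taken over all minimal relations, generate a lattice of rank four. Then for some $q\ge1$ a non-zero constant multiple of each $y_j^q$ lies in $\Fc$. The left side of \eqref{apart} then tends to zero on average, which is impossible.

So some non-zero $a\in\Z^4$ is orthogonal to all the differences. Every minimal relation is an eigenvector of $\partial=\sum_{j\le4}a_jy_j\partial/\partial y_j$. The minimal relations span the ideal of $\Wc$. Hence $\partial$ induces a derivation of $k_0(\Wc)$, namely $\sum_{j\le m}a_jD_j$.

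\smallskip
\emph{Step 4: differentiation does not increase size.} Let $G\in k_0(\Wc)$ take Gaussian integer values at the $y^{(l)}$. We claim that
\begin{equation}\label{size}
\frac1r\sum_{l\le r}\big(\ord\partial G(y^{(l)})-\ord G(y^{(l)})\big)^+\to0.
\end{equation}
It suffices to prove this with $D=D_j$ in place of $\partial$, and we may assume $DG\ne0$. Fix $T\ge1$. For a representative $y$ of $y^{(l)}$, put $x=DG(y)$ and $g_t=G(y)+t$, $1\le t\le T$. Let $\varrho_t$ be the part of $\rad(g_t)$ coming from primes that divide the numerator of $x$. Every other prime factor of $g_t$ divides the denominator of $x/g_t$, so
$$h(x/g_t)\ge\log^+|x/g_t|+\rad(g_t)-\varrho_t.$$
A prime of norm greater than $T^2$ divides at most one $g_t$. Hence $\sum_t\varrho_t\le h(x)+O_T(1)$. Also $\bar h(DG(y^{(l)}))\le C_1$, with $C_1$ independent of $l$ and $T$. Apply \eqref{LD} to $\psi=G+t$ and average over $t$. The radicals cancel, and the mean in \eqref{size}, with $D$ in place of $\partial$, is at most $C_0/r+C_1/T$. This proves the claim.

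\smallskip
\emph{Step 5: the contradiction.} Let $F=\sum_j(w_jy_j+\bar w_jd/y_j)$. On $\Lambda_d^4$ we have $d/y_j=\bar y_j$, so all the $\partial^kF$ take Gaussian integer values there. By \eqref{sol}, $\ord F(y^{(l)})\le1.1$. Applying \eqref{size} to $F,\partial F,\dots,\partial^6F$, we find an $l$ with $\ord\partial^kF(y^{(l)})\le1.15$ for $0\le k\le7$.

Write $F=\sum_qF_q$ with $\partial F_q=qF_q$, where $q$ runs over the at most eight numbers $\pm a_j$. Inverting a Vandermonde matrix gives $\ord F_q(y^{(l)})\le1.15$ for each $q$. Choose $q=a_j\ne0$. On $\Lambda_d^4$,
$$\frac{F_q}d=\sum_{a_k=q}z_k+\sum_{a_k=-q}\bar z_k+O(d^{-1/2}).$$
So $y^{(l)}$ is degenerate, contrary to its choice.
\end{proof}

\subsection{Covering a ball by boxes}

\begin{lemma}\label{cover}
For $d>1$ and $y^*\in\Lambda_d^4$, the set of $y\in\Lambda_d^4$ with $h(y/y^*)\le\frac1{200}\log d$ is covered by a family of boxes with $\sum N_{d'}^2\le\frac12N_d^2$.
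\end{lemma}

\begin{proof}
Write $d=\prod p_j^{\ell_j}$, ordered so that $\ell_j\log p_j$ decreases. Call $j$ \emph{far} for $y$ if, in some coordinate, the exponents of $\pi_j$ in $y$ and $y^*$ differ by at least $\ell_j/10$. Since $h(\prod u_j^{b_j})=\frac12\sum|b_j|\log p_j$, we have
$$\sum_{j\text{ far}}\ell_j\log p_j\le\frac1{10}\sum_j\ell_j\log p_j.$$
By partial summation there is $k\ge1$ such that at most $k/10$ of the indices $1,\dots,k$ are far. So there is a set $S$ with no far index such that either $S=\{1\}$, or $S\subset\{1,\dots,k\}$ with $k\ge10$ and $|S|\ge0.9k$.

For $j\in S$, the exponent of $\pi_j$ in each coordinate lies in a fixed interval of $2\lceil\ell_j/10\rceil-1\le(\ell_j+1)/2$ integers. Thus the points with a given $S$ lie in a box with $N_{d'}\le2^{-|S|}N_d$. It remains to note that $\frac14+\sum_{k\ge10}2^k4^{-0.9k}<\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
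Fix $N_0$. Let $C(m,\Delta)$ be the supremum of $N_d^{-2}$ times the number of solutions on $\Wc$. Here $d$ ranges over the integers with $N_d\le N_0$, the $c_j$ are arbitrary, and $\Wc$ is irreducible, of dimension at most $m$ and degree at most $\Delta$. This supremum is finite, and $C(0,\Delta)\le1$.

Let $m\ge1$. By Lemma \ref{cluster} and B\'ezout's theorem, each solution on $\Wc$ is degenerate, or lies on one of at most $\Delta\Delta'$ irreducible varieties of lower dimension and degree at most $\Delta\Delta'$, or lies in the ball of Lemma \ref{cover}. Rescaling the coordinates does not change the degree of $\Wc$. Lemmas \ref{degen} and \ref{cover} therefore give
$$C(m,\Delta)\le O(1)+\Delta\Delta'\,C(m-1,\Delta\Delta')+\tfrac12C(m,\Delta).$$
By induction on $m$, $C(m,\Delta)$ is bounded independently of $N_0$. Now take $\Wc=(\C^\times)^4$.
\end{proof}

\appendix

\section{Zeros on short intervals}\label{Alocal}

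The following argument is standard (cf.\ \cite[Ch.~3]{AW}). We include it to show that curvature is not needed.

\begin{lemma}\label{local}
The number $Z$ of solutions of $f(t)=u$ in an interval of length at most $n^{-1/2}$ satisfies $\E[Z^2]\ll1$, uniformly in $n$, $u$ and the interval.
\end{lemma}

\begin{proof}
Let $S$ be the supremum of $n^{-5/2}|f^{(5)}|$ on the interval. Since $\Var(f^{(j)}(t))\ll n^j$ for $j=5,6$, we have $\E[S^4]\ll1$. Divide the interval into $k$ equal parts. If $Z\ge5k$, then some part contains five solutions. By polynomial interpolation, $|f-u|\le Sk^{-5}$ at its left endpoint. As $f(t)$ is standard Gaussian,
$$\Pb(Z\ge5k)\le\Pb(S>k)+k\cdot k^{-4}\ll k^{-3}.\qedhere$$
\end{proof}

Let $\delta_\varepsilon$ be the centred Gaussian density of variance $\varepsilon$. The variable $\int\delta_\varepsilon(f)|f'|\,dt$ is an average over $u$ of the number of solutions of $f=u$. For fixed $n$, it is bounded in $L^2$ by Lemma \ref{local}. Almost surely the zeros of $f$ are simple and avoid the endpoints, so this variable tends to $\Zc_n$ in probability as $\varepsilon\to0$, and hence weakly in $L^2$. Its chaotic projections converge to those in \eqref{chaos}, which proves that formula.

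\section{Sequences realising the new limit laws}

\begin{proof}[Proof of Proposition \ref{examples}]
(1) Suppose that $\Re I=0$, so that $\beta_n=\frac12|I|^2(1-\eta_n)$. Take $n=9^kp_1\cdots p_k$ with distinct primes $p_j\equiv1\bmod4$. Then $N=2^{k+2}$ and $\eta_n=\prod_j\cos(4\arg\pi_j)$. The arguments of the Gaussian primes are dense \cite{He}. So we can choose the $p_j$, depending on $k$, with $|N\beta_n-\min(c,k)|<1/k$. Then $\eta_n\to1$. Every chord is divisible by $3^k$, so $\Vc=\emptyset$. If $\Im I=0$, use $2n$ instead of $n$, which changes the sign of $\eta_n$.

(2) Let $(a,b)$ run over the positive solutions of $a^2-2b^2=1$, and put $n=a^2+1=2(b^2+1)$. The points $a\pm i$ and $(1+i)(b\pm i)$ give the chords $2i$ and $2i(1+i)$. The sequence of solutions is purely periodic modulo every integer. So for each such $n$ there is a larger one with $n'\equiv n\bmod n^2$, and $n'$ has more distinct prime factors than $n$. All odd prime factors of $a^2+1$ are $\equiv1\bmod4$. Hence $N\to\infty$ along a subsequence, which we may take to be regular.
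\end{proof}

\begin{thebibliography}{CMMR}

\bibitem[ABF]{ABF} E. Assaf, J. Buckley and N. Feldheim, \emph{An asymptotic formula for the variance of the number of zeroes of a stationary Gaussian process}, arXiv:2101.04052.

\bibitem[AW]{AW} J.-M. Aza\"is and M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.

\bibitem[B]{B} \emph{Bourgain's conjecture for the two-torus via Vojta's height inequality}, preprint, arXiv:2612.21341.

\bibitem[BGT]{BGT} E. Breuillard, B. Green and T. Tao, \emph{Approximate subgroups of linear groups}, Geom. Funct. Anal. 21 (2011).

\bibitem[CMMR]{CMMR} V. Cammarota, R. W. Maffucci, D. Marinucci and M. Rossi, \emph{Correlation structure and resonant pairs for arithmetic random waves}, Stochastic Process. Appl. 181 (2025), 104525.

\bibitem[CHM]{CHM} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. 10 (1997).

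\bibitem[Cha]{Cha} T. H. Chan, \emph{Factors of almost squares and lattice points on circles}, Int. J. Number Theory 11 (2015).

\bibitem[Ch]{Ch} M.-C. Chang, \emph{A polynomial bound in Freiman's theorem}, Duke Math. J. 113 (2002).

\bibitem[He]{He} E. Hecke, \emph{Eine neue Art von Zetafunktionen und ihre Beziehungen zur Verteilung der Primzahlen II}, Math. Z. 6 (1920).

\bibitem[Ja]{Ja} V. Jarn\'ik, \emph{\"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z. 24 (1926).

\bibitem[Ma]{Ma} R. W. Maffucci, \emph{Nodal intersections of random eigenfunctions against a segment on the 2-dimensional torus}, arXiv:1603.09646.

\bibitem[NP]{NP} I. Nourdin and G. Peccati, \emph{Normal Approximations with Malliavin Calculus}, Cambridge University Press, 2012.

\bibitem[OA]{OA} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 2026, \texttt{github.com/openai/math}.

\bibitem[Ra]{Ra} A. Radomskii, \emph{Lattice points on short arcs and divisors in short intervals}, preprint, arXiv:2612.26799.

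\bibitem[RoW]{RoW} M. Rossi and I. Wigman, \emph{Asymptotic distribution of nodal intersections for arithmetic random waves}, Nonlinearity 31 (2018); arXiv:1702.05179.

\bibitem[RW]{RW} Z. Rudnick and I. Wigman, \emph{Nodal intersections for random eigenfunctions on the torus}, Amer. J. Math. 138 (2016); arXiv:1402.3621.

\bibitem[RWY]{RWY} Z. Rudnick, I. Wigman and N. Yesha, \emph{Nodal intersections for random waves on the 3-dimensional torus}, Ann. Inst. Fourier 66 (2016).

\bibitem[Si]{Si} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Springer, 2009.

\bibitem[St]{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem[Vo]{Vo} P. Vojta, \emph{A more general abc conjecture}, Int. Math. Res. Not. (1998), no. 21, 1103--1116.

\end{thebibliography}

\end{document}
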